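\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Ptilde}{\widetilde{P}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
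\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}


\title[Failure of the linear Gouv\^ea-Mazur bound]
{Failure of the linear Gouv\^ea-Mazur bound for supersingular Pa\v{s}k\=unas modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gouv\^ea-Mazur problem asks how close two weights must be for a slope $\alpha$ to occur in both with the same multiplicity. It can be posed for local analogues of completed homology, where a bound linear in $\alpha$ is known if the residual representation is reducible and generic. We show that in the irreducible case there are such modules for which no linear bound holds. The proof rests on an explicit description of the variation with $k$ of the crystalline representations $V_{k,a}$ near $a=0$.
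\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p \geq 5$ be a prime, let $G=\Gal(\Qpbar/\Qp)$ and let $\chi = \omega \langle \chi \rangle$ be the cyclotomic character, with $\omega$ of order $p-1$ and $\langle \chi \rangle$ valued in $1+p\Zp$. For $k \geq 2$ and $\vp(a)>0$, we denote by $V_{k,a}$ the irreducible crystalline representation of $G$ with Hodge-Tate weights $0$ and $k-1$ such that $\phi$ has characteristic polynomial $T^2-aT+p^{k-1}$ on $\mathrm{D}_{\mathrm{cris}}(V_{k,a}^*)$. It is the local representation attached to an eigenform of weight $k$ and level $\Gamma_0(N)$, with $p \nmid N$, on which $T_p$ acts by $a$.

Write $d(k,\alpha)$ for the number of eigenvalues of $T_p$ of valuation $\alpha$ in weight $k$ and level $N$; if $k>2\alpha+2$, this is also the multiplicity of the slope $\alpha$ for $U_p$ in level $Np$. Gouv\^ea and Mazur conjectured in \cite{GM} that $d(k,\alpha)=d(k',\alpha)$ for two such weights as soon as $k \equiv k' \bmod (p-1)p^r$ with $r \geq \alpha$. Coleman \cite{Col} proved that some $r=r(\alpha)$ works, and Wan \cite{Wan} that one can take $r=O(\alpha^2)$. Buzzard and Calegari \cite{BC} then disproved the conjecture as stated, which leaves the question of whether one can take $r=O(\alpha)$.

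For $p \geq 11$ and residual representations which are reducible and very generic at $p$, Liu, Truong, Xiao and Zhao \cite{LTXZ} obtain such a linear bound from their proof of the ghost conjecture of Bergdall and Pollack (see \cite{Wang} for some non-generic cases). Their method is local. They cut Pa\v{s}k\=unas' projective module by an equation in the local deformation ring, so as to get a module with the formal properties of completed homology, and show that its slopes do not depend on the equation. They also ask what happens in the irreducible case. We show that the linear bound is then false.

Fix an odd integer $u_0$ and let $\rhobar=\ind(\omega_2^{u_0})$ be the irreducible representation over $\FF_p$ with determinant $\omega^{u_0}$ and inertial characters $\omega_2^{u_0}$ and $\omega_2^{pu_0}$. Let $R$ be its deformation ring with determinant $\omega^{u_0}$, and let $\OO$ be the ring of integers of a large enough finite extension $E$ of $\Qp$. The full deformation ring over $\OO$ is $R_p = R \widehat{\otimes} \OO\dcroc{s,s'}$, where $1+s$ and $1+s'$ are the values of the twisting character at $p$ and $1+p$. Pa\v{s}k\=unas' module $\Ptilde$ carries commuting actions of $R_p$ and $\GL_2(\Qp)$; we recall its properties in \S\ref{modsec}. Let $K=\GL_2(\Zp)$, and for $f \in R$ set
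\[ H_f = \Ptilde/(s,f)\Ptilde \quad\text{and}\quad S_k(H_f) = \Hom_K^{\mathrm{cont}}(H_f,(\Sym^{k-2}E^2)^*). \]
When this space is finite dimensional, $d_f(k,\alpha)$ denotes the number of eigenvalues of $T_p$ on it which have valuation $\alpha$.

\begin{theoA}
There exists $f \in R$ such that $H_f$ is a finitely generated projective $\OO\dcroc{K}$-module with the following property. For every $A>0$, there are a slope $\alpha>A$, an integer $r>A\alpha$ and even weights $k'>k>2\alpha+2$ such that
\[ k' \equiv k \bmod (p-1)p^r, \qquad d_f(k,\alpha)=0, \qquad d_f(k',\alpha) \neq 0. \]
\end{theoA}

We do not claim that $H_f$ occurs in the homology of a modular curve, so theorem A does not decide the question for classical modular forms. It settles the local question, and shows that a linear bound for modular forms cannot follow from projectivity and the $p$-adic local Langlands correspondence alone.

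The element $f$ is the equation of a hypersurface with very high contact, at $a=0$, with infinitely many of the curves $a \mapsto V_{k,a}$. To construct it, we need to know how these curves move with $k$. For odd $u \geq 1$, let
\[ V(u,a) = V_{u+1,a} \otimes \langle \chi \rangle^{-u/2} \quad\text{and}\quad V(-u,a) = V(u,a)^*, \]
and let $\scrW$ be the set of integers congruent to $u_0$ modulo $p^2-1$. If $u \in \scrW$ and $a$ is small, then $V(u,a)$ is a point of $R$. We write $|\cdot|$ for the $p$-adic absolute value, and call an integer $n$ \emph{admissible} if it is a positive multiple of $p-1$ with $n \leq |n|^{-2}$.

\begin{theoB}
Let $e \in \scrW$, let $n$ tend to $0$ $p$-adically through admissible integers, and put $u=e+(p+1)n$ and $c_n = p^n / \binom{u}{n}$. Uniformly for $x$ in a disc around $0$, the point $V(u,c_nx)$ tends to $V(e,x)$ if $e>0$, and to $V(e,(p+1)p^{-e-1}x)$ if $e<0$.
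\end{theoB}

Local constancy in the weight for a fixed $a \neq 0$ is due to Berger \cite{Ber}; in theorem B the slope tends to infinity with the weight. As in \cite{BLZ} and \cite{Ber}, our congruences come from perturbing a matrix of Frobenius, and as in \cite{Kis} and \cite{BL} we work over the Kummer tower.

For $e<0$ we also compute the term of order one in $n$. It has simple poles at the two values of $a$ where $V(e,a)$ has a semistable non-crystalline deformation (for the role of these points in limits of crystalline representations, see \cite{Cz} and \cite{CGY}). Its Taylor coefficients therefore grow quickly, and a suitable $n$ cancels the first nonzero coefficient of $f$ along the curve while hardly disturbing the earlier ones. The order of contact goes up by two, and we can start again with the opposite sign.

\section{Crystalline representations and Frobenius equations}\label{frobsec}

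The letter $C$ denotes constants which depend only on $p$ and may change from line to line, and $O(y)$ is a term of norm at most $Cy$. The matrices $E_{ij}$ are the elementary matrices.

Let $p^\flat$ be a compatible system of $p$-power roots of $p$ and let $G_\infty \subset G$ be its stabilizer. For $r>0$, let $\mathrm{v}_r(\sum p^i[x_i]) = \min_i (i+r\operatorname{val}(x_i))$. We denote by $B$, $B_+$ and $B_-$ the Banach rings $B_I$ of \cite{FF} for $r$ in $[2/p,2]$, $\{2\}$ and $\{2/p\}$ respectively. The group $G$ acts on them by isometries, $B$ embeds in $B_\pm$ and in $B_{\mathrm{dR}}^+$, and $\phi : B_+ \to B_-$ is an isometry. The sequence
\[ 0 \to \Qp \to B \xrightarrow{\phi-1} B_- \to 0 \]
is exact (see \S II.2 of \cite{FS}), and we fix a continuous linear section $\sigma$ of $\phi-1$. The element $z=[p^\flat]/p$ is a unit of $B$ fixed by $G_\infty$, and $\phi(z)=p^{p-1}z^p$. It has norm $<1$ in $B_+$ and $>1$ in $B_-$. Both $1-z$ and Fontaine's $t$ generate the ideal $B \cap \Fil^1 B_{\mathrm{dR}}$.

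We allow coefficients in an algebra $S$, which is either finite over $\Qp$ or the ring of functions on a closed disc or annulus, and we still write $B$ for $S \widehat{\otimes} B$. If $e \in \ZZ$ and $P \in \GL_2(B_-)$ is fixed by $G_\infty$, let
\[ V_e(P) = \{ Y \in (1-z)^e B \oplus B \ : \ \phi(Y) = PY \text{ in } B_-^2 \}. \]
A \emph{fundamental matrix} is a matrix $\Pi$ whose columns lie in $V_e(P)$ and form a $B$-basis of $(1-z)^eB \oplus B$. They then form an $S$-basis of $V_e(P)$, so that $g(\Pi)=\Pi\rho(g)$ for a representation $\rho$ of $G_\infty$. The \emph{size} of $\Pi$ is the largest of the norms of $\Pi$ and $\Pi^{-1}$ over $B_+$ and $B_-$.

If $P$ has entries in $S$, then all of $G$ acts on $V_e(P)$. For $S$ finite, the equation then continues any solution in $B[1/t]^2$ to an element of $B_{\mathrm{cris}}^2$, and $V_e(P)$ is the representation $\Hom_{\phi,\Fil}(D,B_{\mathrm{cris}})$ of the corresponding filtered $\phi$-module. In particular,
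\[ V_{u+1,a} = V_u(A_{u,a}) \quad\text{where}\quad A_{u,a} = \smat{0 & 1 \\ -p^u & a}. \]

\begin{lemm}\label{pert}
Let $\Pi$ be a fundamental matrix of $V_e(P)$ such that $\|\rho(g)\| \leq 1$ for all $g$. Let $P'$ be fixed by $G_\infty$ and let $H=\phi(\Pi)^{-1}(P'-P)\Pi$. If $\|H\| \leq 1/C$, then $V_e(P')$ has a fundamental matrix $\Pi\Psi$ with $\Psi = 1+O(\|H\|)$, and its representation is
\[ \rho'(g) = \rho(g) + \rho(g) \cdot g(\sigma H) - \sigma H \cdot \rho(g) + O(\|H\|^2). \]
If $P$ and $P'$ are fixed by $G$, this holds for all $g \in G$.
\end{lemm}

\begin{proof}
The map $\Psi \mapsto 1+\sigma(H\Psi)$ is a contraction of $\mathrm{M}_2(B)$. Its fixed point is $1+\sigma H+O(\|H\|^2)$ and satisfies $\phi(\Psi)=(1+H)\Psi$, which is the equation $\phi(\Pi\Psi)=P'\Pi\Psi$. Finally $\rho'(g)=\Psi^{-1}\rho(g)g(\Psi)$.
\end{proof}

The next result is a variant of the construction of \cite{BLZ}, with a bound on the periods.

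\begin{prop}\label{base}
Let $u \geq 1$ be odd. Over any closed disc around $0$ on which $\vp(a) \geq u/3+C$, the space $V_u(A_{u,a})$ has a fundamental matrix $\Pi_u$ of size at most $p^{Cu}$, whose representation is integral and congruent modulo $p$ to $\ind(\omega_2^u)$.
\end{prop}

\begin{proof}
Let $\tau$ be a Lubin-Tate period for $\mathbf{Q}_{p^2}$, so that $\phi^2(\tau)=p\tau$ and the zeros of $\tau$ are simple and form the $\phi^2$-orbit of the point $z=1$. Thus $\tau/(1-z)$ and $\phi(\tau)$ are units of $B$. The function $r \mapsto \mathrm{v}_r(\tau)$ has slope $p^2/(p^2-1)$ on $[p^{-2},1]$ and $1/(p^2-1)$ on $[1,p^2]$, and hence
\[ \mathrm{v}_{2/p}(\phi(\tau)/p\tau) = \mathrm{v}_2(\tau)-\mathrm{v}_{2/p}(\tau)-1 = -2/(p+1) \geq -1/3. \]
Let $\zeta_1,\zeta_2$ be a $\Zp$-basis of $W(\FF_{p^4})^{\phi^2=-1}$. The matrix $Z=\smat{\zeta_1 & \zeta_2 \\ \phi\zeta_1 & \phi\zeta_2}$ is in $\GL_2(W(\FF_{p^4}))$, and $\diag(\tau^u,\phi(\tau)^u)Z$ is a fundamental matrix for $a=0$. Its representation is integral because $G$ acts by isometries, and $V_{u+1,0}$ has reduction $\ind(\omega_2^u)$. Now apply lemma \ref{pert}, in which $H = a(\phi(\tau)/p\tau)^u \phi(Z)^{-1}E_{22}Z$.
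\end{proof}

\begin{lemm}\label{traces}
We have $R=\Zp\dcroc{X_1,X_2,X_3}$, where each $X_i$ differs by a constant from the trace of an element of $G_\infty$. A representation of $G$ with determinant $\omega^{u_0}$, whose restriction to $G_\infty$ has reduction $\rhobar|_{G_\infty}$, is a point of $R$.
\end{lemm}

\begin{proof}
Over $\mathbf{Q}_{p^2}$ and with $\overline{\FF}_p$-coefficients, $\ad\rhobar$ is a sum of characters, none of which is cyclotomic since $p \geq 5$. Hence $R$ is formally smooth of relative dimension $3$, and lemma 5.4.2 of \cite{GLS} shows that $H^1(G,\ad\rhobar) \to H^1(G_\infty,\ad\rhobar)$ is injective. Irreducible mod $p$ representations of $G$ factor through the tame quotient, onto which $G_\infty$ surjects. This gives the second assertion, and shows that $\rhobar|_{G_\infty}$ is absolutely irreducible. A first order deformation whose traces are constant on $G_\infty$ is therefore trivial on $G_\infty$, and so on $G$. This gives the first assertion.
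\end{proof}

We give $R$ its $p$-adic norm. For $h \in R$ and $u \in \scrW$, let $h_u \in \Qp\dcroc{a}$ be the expansion of $a \mapsto h(V(u,a))$ and let $\ord h_u$ be its order at $a=0$. Twisting by the unramified quadratic character is an involution of $R$ which changes $h_u(a)$ into $h_u(-a)$; we call its eigenvectors \emph{even} and \emph{odd}. Duality identifies the rings $R$ for $u_0$ and $-u_0$, preserves parity and changes the sign of $u$.

\begin{lemm}\label{coord}
If $u \in \scrW$, then there is an odd $X \in R$ with $\ord X_u = 1$.
\end{lemm}

\begin{proof}
The deformation $a=\eps$ over $\Qp[\eps]/\eps^2$ is not trivial, since it changes the trace of the crystalline Frobenius. Hence $h_u'(0) \neq 0$ for some $h$, and we take the odd part of $h$.
\end{proof}

\section{Varying the weight near $a=0$}\label{nearsec}

This section contains the proof of theorem B. Let $e \in \scrW$ and let $n$ be admissible with $|n|^{-1}>\max(e,-e)$. Let $u$ and $c_n$ be as in the theorem. We define $L_\pm$ and $U_\pm$ in $B_\pm$ by $L_\pm = (1-z^{\pm 1})^{(p+1)n}$ and
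\[ U_+ = \sum_{i \geq 0} \frac{n}{n+i}\binom{u+i}{i} z^i, \qquad
U_- = \sum_{i \geq 0} \frac{n}{pn+e+1+i}\binom{u+i}{i} z^{-e-1-i}. \]

\begin{prop}\label{gauge}
If $a=c_nx$, then $V_u(A_{u,a}) \simeq V_e(P_n)$ as representations of $G_\infty$, where
\[ P_n = \begin{pmatrix} \phi(L_+)^{-1} & 0 \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} xU_- & 1 \\ x^2\phi(U_+)U_- - p^e & x\phi(U_+) \end{pmatrix}
\begin{pmatrix} L_- & 0 \\ 0 & 1 \end{pmatrix}. \]
\end{prop}

\begin{proof}
Write $(1-z)^u=F_-+F_+$, where $F_-$ consists of the terms of degree $<n$. Since $n$ is even, $(1-z)F_+'+uF_+ = n\binom{u}{n}z^{n-1}$. The derivative of $F_\pm/(1-z)^u$ is therefore $\pm n\binom{u}{n}z^{n-1}(1-z)^{-u-1}$. Integrating from $0$ and from $\infty$, and using that $u$ is odd, we find
\[ \frac{F_+}{(1-z)^u} = \binom{u}{n} z^n U_+ \text{ in } B_+, \qquad \frac{F_-}{(1-z)^u} = \binom{u}{n} z^{-pn} U_- \text{ in } B_-. \]
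Let $m=n/(p-1)$. The formulas
\[ y_1 = z^m(1-z)^{(p+1)n}\eta, \qquad y_2 = p^nz^{pm}\xi + aF_-(1-z)^{-u}y_1 \]
define a $G_\infty$-equivariant bijection $(\eta,\xi) \mapsto (y_1,y_2)$ from $(1-z)^eB \oplus B$ to $(1-z)^uB \oplus B$. We have
\begin{align*}
y_1 & = z^mL_+\eta, & y_2-ay_1 & = p^nz^{pm}(\xi-xU_+L_+\eta) && \text{in } B_+, \\
y_1 & = z^{p^2m}L_-\eta, & y_2 & = p^nz^{pm}(\xi+xU_-L_-\eta) && \text{in } B_-.
\end{align*}
Since $\phi(z^m)=p^nz^{pm}$, the equations $\phi(y_1)=y_2$ and $\phi(y_2-ay_1)=-p^uy_1$ become
\[ \phi(L_+\eta) = xU_-L_-\eta+\xi, \qquad \phi(\xi) = x\phi(U_+)\phi(L_+\eta)-p^eL_-\eta. \qedhere \]
\end{proof}

\begin{lemm}\label{expand}
We have $L_\pm = 1+(p+1)n\log(1-z^{\pm 1})+O(|n|^2)$. If $e>0$, then $U_+=1+O(|n|)$ and $U_-=O(|n|)$. If $e=-v<0$, then
\[ U_+ = 1+n\Sigma+O(|n|^2), \qquad U_- = 1/p+n(\gamma-\Sigma)+O(|n|^2p^{Cv}), \]
where $\Sigma = \sum_{i=1}^{v-1} \binom{v-1}{i}(-z)^i/i$, and $\gamma \in \mathbf{Q}$ is independent of $n$ with $|\gamma| \leq pv$.
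\end{lemm}

\begin{proof}
For $y,y' \in \Zp$, Vandermonde's identity gives $\binom{y+y'}{i} = \binom{y}{i}+by'+O(i^2|y'|^2)$, where $b$ is independent of $y'$ and $|b| \leq i$. This proves the first claim, since powers of $i$ are absorbed by the geometric decay of $z^{\pm i}$ in $B_\pm$.

The denominators in $U_\pm$ are of the form $n+l$ or $pn+l$, with $l>-|n|^{-1}$. Suppose that $l \neq 0$. If $l<|n|^{-1}$, then the denominator has the same valuation as $l$. Otherwise it is a positive integer at most $(p+1)l^2$, because $n$ is admissible. In both cases, the quotient of $n$ by the denominator is $n/l+O(l^4|n|^2)$. Up to the stated errors, we may therefore replace the coefficient of a term with $l \neq 0$ by $(n/l)\binom{e+i}{i}$. This settles the case $e>0$. If $e=-v$, then $\binom{e+i}{i}=(-1)^i\binom{v-1}{i}$, and as $v-1$ is even these terms add up to $n\Sigma$ and $-n\Sigma$. The remaining term of $U_-$, for $i=v-1$, is $\frac{1}{p}\binom{(p+1)n-1}{v-1} = 1/p+\gamma n+O(v^2|n|^2)$.
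\end{proof}

\begin{proof}[Proof of theorem B]
If $e>0$, then $P_n \to A_{e,x}$ by lemma \ref{expand}. By proposition \ref{base} and lemma \ref{pert}, on a fixed disc the traces of $G_\infty$ on $V(u,c_nx)$ are analytic functions of $x$ which tend uniformly to those on $V(e,x)$. We conclude by lemma \ref{traces}.

If $e=-v$, let $\Delta=x^2/p-p^{-v}$ and $Q_n=\diag(\Delta,1) \cdot P_n \cdot \diag(\Delta,1)^{-1}$. Where $\Delta$ is invertible, we have $V_e(P_n) \simeq V_e(Q_n)$ and
\[ Q_n \to Q_0 = \begin{pmatrix} x/p & \Delta \\ 1 & x \end{pmatrix}. \]
This matrix has determinant $p^{-v}$ and trace $p^{-v}a$, where now $a=(p+1)p^{v-1}x$. A direct check shows that
\begin{equation}\label{fund}
\Pi = t^{-v} \begin{pmatrix} -x & p^{-v} \\ 1 & 0 \end{pmatrix} \Pi_v(a)
\end{equation}
is a fundamental matrix of $V_{-v}(Q_0)$. Its representation is $V_{v+1,a} \otimes \chi^{-v} = V_{v+1,a}^*$, and we conclude as before.
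\end{proof}

\section{The term of order one}\label{polesec}

We now refine the second case of theorem B, keeping the notation of its proof. Assume that $e=-v$ with $v \geq C$, and let $a_0=(p+1)p^{(v-1)/2}$, so that $a^2-a_0^2=(p+1)^2p^{2v-1}\Delta$. The disc $\scrD=\{\vp(a) \geq \lceil 2v/5 \rceil\}$ contains $a_0$, and proposition \ref{base} applies to it.

Let $w=\pm v \in \scrW$ and $a \in \scrD(\Qp)$. A derivation $\delta : R \to \Qp$ at the point $V(w,a)$ is called \emph{$C$-transverse} if $\|\delta\| \leq p^{Cv}$ and if $\delta$ is at distance at least $p^{-Cv}$ from every multiple of the derivation $h \mapsto h_w'(a)$.

\begin{prop}\label{pole}
There is a derivation $\partial : R \to \OO(\scrD)$, relative to $h \mapsto h_{-v}$ and of norm at most $p^{Cv}$, with the following properties.
\begin{enumerate}
\item Let $n$ be admissible with $|n| \leq p^{-Cv}$, and let $u=-v+(p+1)n$ and $c_n'=c_n/((p+1)p^{v-1})$. For all $h \in R$, we have on the disc $|a| \leq |pa_0|$
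\[ h_u(c_n'a) = h_{-v}(a) + n \cdot \frac{\partial h(a)}{a^2-a_0^2} + O(|n|^2p^{Cv}). \]
\item The derivation $h \mapsto \partial h(a_0)$ is $C$-transverse.
\end{enumerate}
\end{prop}

\begin{proof}
By lemma \ref{expand}, on the disc $|a| \leq |pa_0|$ we have $Q_n=Q_0+nQ'/\Delta+O(|n|^2p^{Cv})$, where $Q'$ is a polynomial in $x$ of norm at most $p^{Cv}$ over $\scrD$. All its entries are divisible by $\Delta$ except for the lower left one, and at $a=a_0$ we have
\[ Q' = x^2(\phi(\Sigma)/p-\Sigma+\gamma) E_{21}. \]
The matrix $\Pi$ of \eqref{fund} is a fundamental matrix over all of $\scrD$, of size at most $p^{Cv}$. Let $\rho$ be its representation, let $H=\phi(\Pi)^{-1}Q'\Pi$ and let $\rho_1(g)=\rho(g) \cdot g(\sigma H)-\sigma H \cdot \rho(g)$. With $\eps^2=0$, the representation of $G_\infty$ on $V_{-v}(Q_0+\eps Q')$ is $\rho+\eps\rho_1$, so that $\rho_1(g)$ has entries in $\OO(\scrD)$, of norm at most $p^{Cv}$. By lemma \ref{pert}, the representation on $V_{-v}(Q_n)$ is $\rho+n\rho_1/\Delta+O(|n|^2p^{Cv})$. Twisting by $\langle\chi\rangle^{-u/2}$ and taking traces gives (1) for $h=X_i$, and Taylor's formula gives it for all $h$.

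The variation of the twist contributes a multiple of $\Delta$ to $\partial$. Up to the factor $(p+1)^2p^{2v-1}$ and a fixed twist, the numbers $\partial X_i(a_0)$ are therefore given by the traces of $\rho_1$ at $a_0$. To prove (2) we specialize at $a=a_0$, and we first show that $\rho+\eps\rho_1$ extends to a semistable representation of $G$. Its space consists of the solutions of
\[ \phi(\eta)=(x/p)\eta, \qquad \phi(\xi)=x\xi+\eta+\eps x^2(\phi(\Sigma)/p-\Sigma+\gamma)\eta. \]
If $\xi_1=\xi-\eps x(\Sigma-\Sigma(1))\eta$, then $\phi(\xi_1)=x\xi_1+(1+\eps\gamma')\eta$ for some $\gamma' \in \Qp$. Hence $\eta$ and $\xi_1$ are in $B_{\mathrm{cris}}[\eps]$. Let $\ell=\log z \in B_{\mathrm{st}}$; it is fixed by $G_\infty$, with $\phi(\ell)=p\ell$ and $N(\ell)=-1$. The element $\xi_2=\xi_1-\eps x\ell\eta$ satisfies the same Frobenius equation as $\xi_1$, and $N(\xi_2)=\eps x\eta$. The derivative of $\Sigma+\log z$ is $(1-z)^{v-1}/z$, so that $\Sigma-\Sigma(1)+\ell \in \Fil^v$. As $\eta \in \Fil^{-v}$, we get $\xi_2 \in \Fil^0$.

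These conditions on $(\eta,\xi_2)$ say that it lies in $V'=\Hom_{\phi,N,\Fil}(D',B_{\mathrm{st}}[\eps])$, where $D'$ is a self-extension of the admissible filtered module which defines $V=V_{-v}(Q_0)$. By comparing dimensions, $V'|_{G_\infty}=\rho+\eps\rho_1$. Thus $V'$ is a semistable deformation of $V$ with constant determinant, and its monodromy induces the endomorphism $N'=\pm xE_{21}$ of $\mathrm{D}_{\mathrm{cris}}(V)=\Qp^2$. By lemma \ref{traces}, it is enough to prove the lower bound in (2) for the derivation $\delta$ defined by $V'$.

We use Tate duality. For a semistable $W$, with $D=\mathrm{D}_{\mathrm{st}}(W)$, the cohomology of the complex
\[ D \xrightarrow{(1-\phi,\,N,\,1)} D \oplus D \oplus D/\Fil^0 \xrightarrow{(N,\,p\phi-1,\,0)} D \]
maps to $H^*(G,W)$, compatibly with short exact sequences of semistable representations. For $W=\Qp(1)$, this map is an isomorphism in degree $2$ (see \S 1 of \cite{Nek}). Take $W=(\ad V)(1)$ and $\nu=E_{12} \in D$, and let $\kappa \in H^1(G,W)$ be the class of $(\nu,0,0)$. The connecting map of $0 \to W \to \Hom(V,V')(1) \to W \to 0$ sends this cocycle to $N'\nu$. The pairing of $V'$ with $\kappa$ is therefore $\Tr(N'\nu)=\pm x$, up to a fixed nonzero constant. By the same computation, $\kappa$ is orthogonal to crystalline deformations, and in particular to the one obtained by varying $a$.

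The columns of $\Pi$ span a $G$-stable lattice of $V$, which gives norms on $\ad V$ and $W$. In this basis, $\nu \in B_- \otimes W$ has matrix $t^{-1}\Pi^{-1}E_{12}\Pi$, of norm at most $p^{Cv}$. The class $\pm\kappa$ is that of $g \mapsto (g-1)Z$, where $Z \in \Fil^0B_{\mathrm{cris}} \otimes W$ solves $(\phi-1)Z=\nu$. Such a $Z$ is $\phi$-finite, so it defines an element of $B \otimes W$, which differs from $\sigma(\nu)$ by an element of $W$. Hence $\kappa$ is represented by a cocycle of norm at most $p^{Cv}$. Now let $\delta'$ differ from $\delta$ by a multiple of $h \mapsto h'_{-v}(a_0)$. Applying $\delta'$ to the universal deformation gives a cocycle of norm at most $\|\delta'\|$. Pairing it with $\kappa$ yields $|x| \leq p^{Cv}\|\delta'\|$, and $|x| \geq 1$.
\end{proof}

\section{Varying the weight at a fixed slope}\label{fixsec}

Here we prove a quantitative form of the local constancy theorem of \cite{Ber}, in the range that we need. Let $w \in \scrW$ with $w \geq C$, and let $\scrA_w$ be the annulus $s_1 \leq \vp(\lambda) \leq s_2$, where $s_1=\lceil 2w/5 \rceil$ and $s_2=\lfloor 9w/20 \rfloor$.

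\begin{prop}\label{fixed}
Let $r \geq Cw$ and $u=w+(p-1)p^r$. If $\lambda \in \scrA_w$, then $V(u,\lambda+p^u/\lambda)$ is a point of $R$. The value of $h \in R$ at this point is an analytic function of $\lambda$, equal to $h_w(\lambda+p^w/\lambda)+O(p^{Cw-r})$.
\end{prop}

\begin{proof}
Let $m=p^r$, $\mu=p^w/\lambda$ and $\mu'=p^u/\lambda$. With $\xi=y_2-\mu'y_1$, the equations of $V_u(A_{u,\lambda+\mu'})$ are $\phi(\xi)=\lambda\xi$ and $\phi(y_1)=\mu'y_1+\xi$. Let $J(z)=\int_0^z T^{m-1}(1-T)^{u-1}dT$. We have $J(1) \neq 0$, and $(1-z)^u$ divides $J(1)-J$. We can therefore define $\eta$ by
\[ (\lambda-\mu')J(1)y_1 = (J(1)-J)\xi+m^{-1}z^m(1-z)^{(p-1)m}\eta, \]
and $y_1 \in (1-z)^uB$ if and only if $\eta \in (1-z)^wB$. Let $L_\pm=(1-z^{\pm 1})^{(p-1)m}$, $T_+=mz^{-m}J$ and $T_-=mz^{-pm}J$. In the equation for $y_1$ the terms in $J(1)$ cancel, and after dividing by $\phi(z)^m/m$ we get
\[ \phi(L_+\eta) = \mu L_-\eta+(\lambda\phi(T_+)-\mu T_-)\xi. \]
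As in lemma \ref{expand}, we have $L_\pm=1+O(|m|)$ and $T_+=\sum_i \frac{m}{m+i}\binom{u-1}{i}(-z)^i=1+O(|m|)$ in $B_+$. Likewise, in $B_-$,
\[ T_- = \sum_{l=-(p-1)m}^{w-1} \frac{m}{pm+l}\binom{u-1}{w-1-l}(-z)^l = 1/p+O(|m|p^{Cw}), \]
because $|pm+l|=|l|$ for $l \neq 0$ in this range. Our representation is thus $V_w(P)$ with
\[ P = \begin{pmatrix} \mu & \lambda-\mu/p \\ 0 & \lambda \end{pmatrix}+O(p^{Cw-r}). \]
On $\scrA_w$ we have $|\lambda-\mu/p|=|\lambda|$. The substitution $\eta=y_1$ and $\xi=(y_2-\mu y_1)/(\lambda-\mu/p)$ turns $\Pi_w(\lambda+\mu)$ into a fundamental matrix of size at most $p^{Cw}$ for the main term of $P$. The proposition now follows from lemmas \ref{pert} and \ref{traces}.
\end{proof}

\section{Hypersurfaces with high contact}\label{contactsec}

We now carry out the two steps of the construction of $f$. Fix $e \in \scrW$ and an odd $X \in R$ with $\ord X_e=1$. For a large integer $j$, let $w=e \pm (p^2-1)p^j$, the sign being that of $e$, and let $v=\pm w>0$. By theorem B with $n=(p-1)p^j$, and by duality if $e<0$, there is $c \in \Qp$ with $p^{-v/6} \leq |c| \leq 1$ such that the functions
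\[ \tilde{h}(x) = h_w(cx) \]
tend to $h_e(x)$ as $j \to \infty$, uniformly on a fixed disc and uniformly in $h \in R$.

The letter $M$ denotes constants which do not depend on $j$ but may depend on all the other data. The constants $C$ still depend only on $p$; in particular, they do not depend on the integer $d$ below. Since $\tilde{X} \to X_e$, the following holds for a given $d$ and large $j$.
\begin{itemize}
\item[$(*)$] Every $\Phi \in \Qp[x]/x^{d+1}$ is of the form $Q(\tilde{X})$ for a unique polynomial $Q$ of degree at most $d$. We have $\|Q\| \leq M\|\Phi\|$, and if $\Phi$ is even or odd then so is $Q$.
\end{itemize}

\begin{lemm}\label{adjust}
Let $C_1>0$, $\eps>0$ and $d>10C_1+5$, and let $f \in R$ be odd with $\ord f_e=d$. Let $j$ be large and let $b$ be the coefficient of $x^d$ in $\tilde{f}$, so that $1/M \leq |b| \leq M$. If $\delta$ is $C_1$-transverse at a point $V(w,a)$ with $2v/5 \leq \vp(a) \leq v/2$, then there is an odd $f_1 \in R$ such that
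\[ \|f_1-f\| \leq \eps, \qquad \tilde{f}_1 \equiv bx^d \bmod x^{d+1}, \qquad |\delta(f_1)| \geq p^{-(C_1+1)v}. \]
\end{lemm}

\begin{proof}
The coefficients of $\tilde{f}$ in degrees $<d$ tend to $0$, so by $(*)$ we can meet the first two conditions. It is then enough to find an odd $h$ with $\|h\| \leq \eps$, $\ord\tilde{h}>d$ and $|\delta(h)| \geq p^{-(C_1+1)v}$, and to add it if necessary.

Let $x_1=a/c$, so that $p^{-v/2} \leq |x_1| \leq p^{-v/5}$, and let $\delta_0(h)=\tilde{h}'(x_1)$. We have $|\delta_0(X)| \geq 1/M$ and $|\tilde{X}(x_1)| \geq |x_1|/M$. The derivation $\delta'=\delta-(\delta(X)/\delta_0(X))\delta_0$ kills $X$. By transversality, there is an even or odd $h_1 \in R$ with $|\delta'(h_1)| \geq p^{-C_1v}$. Take $Q$ as in $(*)$ with $Q(\tilde{X}) \equiv \tilde{h}_1$. Let $h$ be whichever of $p^N(h_1-Q(X))$ and $p^NX(h_1-Q(X))$ is odd, with $N$ independent of $j$ and large enough that $h \in R$ and $\|h\| \leq \eps$. Then $\ord\tilde{h}>d$ and $|\delta'(h)| \geq p^{-C_1v-v/2}/M$. Since $|\delta_0(h)| \leq M|x_1|^d$, we have $|\delta(h)-\delta'(h)| \leq Mp^{C_1v-dv/5}$, which is smaller.
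\end{proof}

In the next two propositions, $d_0$ is a large enough constant which depends only on $p$.

\begin{prop}\label{raise}
Let $f \in R$ be odd with $\ord f_e=d$, where $d_0 \leq d<\infty$, and let $\eps>0$. There exist $u \in \scrW$, of sign opposite to that of $e$, and an odd $f' \in R$ with $\|f'-f\| \leq \eps$ and $\ord f'_u=d+2$.
\end{prop}

\begin{proof}
By duality we may assume that $e<0$, so that $w=-v$. All limits below are for $j \to \infty$. By proposition \ref{pole} and lemma \ref{adjust}, we may replace $f$ by an odd element, depending on $j$, for which $\tilde{f} \equiv bx^d \bmod x^{d+1}$ and $|\partial f(a_0)| \geq p^{-Cv}$.

Let $x_0=a_0/c$ and $\varrho=|x_0|$, so that $p^{-v/2} \leq \varrho \leq p^{-v/4}$. The function $\partial f$ is odd, by (1) of proposition \ref{pole}. With $\beta=-\partial f(a_0)/a_0^2$ we can therefore write
\[ g(x) = \frac{\partial f(cx)}{c^2x^2-a_0^2} = \frac{\beta x/x_0}{1-(x/x_0)^2}+g^\circ(x), \]
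where $p^{-Cv} \leq |\beta| \leq p^{Cv}$, and where $g^\circ$ is analytic of norm at most $p^{Cv}$ on $c^{-1}\scrD$. This disc has radius at least $\varrho p^{v/11}$. The Taylor coefficients of $g$ vanish in even degrees, and for odd $i$ they are
\[ g_i = x_0^{-i}(\beta+O(p^{Cv-iv/11})). \]
Since $d$ is odd and at least $d_0$, we get $|g_d|=|\beta|\varrho^{-d}$. For $i<d$ we get $|g_i/g_d| \leq \max(\varrho^2,p^{Cv-dv/11})$, which tends to $0$.

Let $n_0=-b/g_d \in \Qp^\times$, so that $|n_0| \leq p^{Cv}\varrho^d$. Let $n$ be the least positive multiple of $p-1$ with $|n-n_0| \leq p|n_0|^2$. It is admissible, and proposition \ref{pole} applies to it. Let $u=-v+(p+1)n>0$ and $\hat{h}(x)=h_u(c_n'cx)$. We work modulo $x^{d+1}$ and write $\|\cdot\|_*$ for the Gauss norm of radius $\varrho/p$. Proposition \ref{pole} gives
\[ \|\hat{f}-bx^d-ng\|_* \leq p^{Cv}\varrho^{2d}, \qquad \|\hat{f}\|_* \leq p^{Cv}\varrho^d, \qquad \|\hat{X}-\tilde{X}\|_* \leq p^{Cv}\varrho^d. \]
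If $\|\Phi\|_* \leq p^{Cv}\varrho^{2d}$, then the coefficients of $\Phi$ are at most $p^{Cv+d}\varrho^d$ in absolute value, so they tend to $0$. Those of $bx^d+ng$ tend to $0$ by the choice of $n$. Hence $\hat{f} \to 0$ modulo $x^{d+1}$.

For the norm $\|\cdot\|_*$, both $\tilde{X}$ and $\hat{X}$ are strictly dominated by their linear terms, which have the same norm, at least $\varrho/M$. The powers of $\hat{X}$ thus form an orthogonal basis modulo $x^{d+1}$. Hence $\hat{f} \equiv Q(\hat{X})$ for an odd polynomial $Q$ of degree at most $d$, and
\[ \|Q(\hat{X})-Q(\tilde{X})\|_* \leq \|\hat{f}\|_* \cdot \|\hat{X}-\tilde{X}\|_* / \|\hat{X}\|_* \leq p^{Cv}\varrho^{2d}. \]
It follows that $Q(\tilde{X}) \to 0$, and then $Q \to 0$ by $(*)$. For large $j$, the odd element $f'=f-Q(X)$ lies in $R$ and is within $\eps$ of $f$, and $\ord f'_u \geq d+2$. Adding a small multiple of $X^{d+2}$ if necessary gives equality.
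\end{proof}

\begin{prop}\label{jump}
Assume that $e>0$. Let $f \in R$ be odd with $\ord f_e=d$, where $d_0 \leq d<\infty$, and let $\eps>0$. For large $j$, there exist an odd $f' \in R$ with $\|f'-f\| \leq \eps$ and $\ord f'_w=d$, and an integer $r \geq dw/5$, such that if $u=w+(p-1)p^r$, then:
\begin{enumerate}
\item $F(\lambda)=f'(V(w,\lambda+p^w/\lambda))$ is a unit on $\scrA_w$;
\item $F_1(\lambda)=f'(V(u,\lambda+p^u/\lambda))$ is neither zero nor a unit on $\scrA_w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b$ be as in lemma \ref{adjust} and let $N(y)=\vp(b)+d(y-\vp(c))$. For large $j$, we have $N(s_1) \geq dw/5$ and $N(s_2)-N(s_1) \geq dw/21$. We take $r=\lfloor (N(s_1)+N(s_2))/2 \rfloor$.

Let $\mathbf{x}$ and $\mathbf{x}'$ in $(p\Zp)^3$ be the coordinates of $V(w,\lambda+p^w/\lambda)$ and $V(u,\lambda+p^u/\lambda)$ for $\lambda=p^{s_2}$. Let $\delta$ be the derivative at $\mathbf{x}$ along the vector $p^{-r}(\mathbf{x}'-\mathbf{x})$. By proposition \ref{fixed}, we have $\|\delta\| \leq p^{Cw}$ and
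\begin{equation}\label{taylor}
h(\mathbf{x}')-h(\mathbf{x}) = p^r\delta(h)+O(p^{Cw-2r})
\end{equation}
for $h \in R$. The discriminant $\Theta$ of the Sen polynomial is an analytic function on the generic fiber of $R$ by \cite{Sen}. It is bounded on the polydisc $|X_i| \leq |p|$, so \eqref{taylor} also holds for $\Theta$. As $\Theta(\mathbf{x}')-\Theta(\mathbf{x})=u^2-w^2$, we find that $|\delta(\Theta)|=|w| \geq 1/w$. On the other hand, $\Theta$ is constant on the curve $a \mapsto V(w,a)$. Hence $\delta$ is $C$-transverse, and we let $f'$ be given by lemma \ref{adjust}.

On $\scrA_w$ we have $|\lambda/c| \leq p^{-w/5}$, so the term $bx^d$ dominates $\tilde{f}'$ and $\vp(F(\lambda))=N(\vp(\lambda))$. This proves (1). Since $\|F_1-F\| \leq p^{Cw-r}<p^{-N(s_1)}$, the same formula holds for $F_1$ when $\vp(\lambda)$ is close to $s_1$. If $F_1$ were a unit, then it would hold on all of $\scrA_w$, and we would have $|F_1(p^{s_2})-F(p^{s_2})| \leq p^{-N(s_2)}$. But by \eqref{taylor} this difference is at least $p^{-r-Cw}$, which is larger.
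\end{proof}

\section{Pa\v{s}k\=unas modules and their slopes}\label{modsec}

It remains to translate these results into statements about $H_f$. We use the following properties of $\Ptilde$, for which see \cite{Pas} and \S\S 2--6 of \cite{CEG}; our normalization differs from that of \cite{CEG} by a twist by $\chi$. For $\Lambda=\Sym^{k-2}\OO^2 \otimes \det^i$, let $\Ptilde(\Lambda)$ be the continuous $\OO$-dual of $\Hom_K^{\mathrm{cont}}(\Ptilde,\Lambda^*)$.
\begin{enumerate}
\item The module $\Ptilde$ is finitely generated over $R_p\dcroc{K}$, and is projective as a pseudo-compact $\OO\dcroc{K}$-module.
\item The support of $\Ptilde(\Lambda)[1/p]$ consists of all the crystalline deformations of $\rhobar$ with Hodge-Tate weights $i$ and $i+k-1$. For $i=0$, the operator $T_p$ acts by $a$ on the fiber at $V_{k,a}$.
\item If $k \leq p+1$, then $\Ptilde(\Lambda)$ is zero unless the reduction of $\Lambda$ is one of the two Serre weights of $\rhobar$. In that case it is free over the crystalline deformation ring, which is $\OO\dcroc{s,a}$.
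\end{enumerate}

Let $k_E$ be the residue field of $\OO$. By (3), each Serre weight gives a surjection $R \otimes k_E \to k_E\dcroc{a}$, under which the involution of $R$ becomes $a \mapsto -a$. Since a group is not the union of two proper subgroups, there is an odd $Y \in R$ whose two images are nonzero.

\begin{lemm}\label{proj}
If $f \equiv Y^d \bmod p$ with $d \geq 1$, then $H_f$ is a finitely generated projective $\OO\dcroc{K}$-module. For even $k$, the eigenvalues of $T_p$ on $S_k(H_f)$ are the numbers $a$ such that $V(k-1,a)$ is a point of $R$ at which $f$ vanishes.
\end{lemm}

\begin{proof}
By (3), the sequence $(s,f)$ is regular on the $K$-cosocle of $\Ptilde$, with finite quotient. An endomorphism of a projective pseudo-compact module which is injective on the cosocle is a split injection. Applying this to $s$ and then to $f$ shows that $H_f$ is projective, and it is finitely generated by Nakayama's lemma. The space $S_k(H_f)$ is dual to $\Ptilde(\Sym^{k-2}\OO^2)[1/p]/(s,f)$, and the crystalline deformations of $\rhobar$ with weights $0$ and $k-1$ and with $s=0$ are all of the form $V_{k,a}$. The last assertion therefore follows from (2).
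\end{proof}

\begin{proof}[Proof of theorem A]
Choose a positive $e \in \scrW$ and an odd $d \geq d_0$. By lemma \ref{coord}, there is an odd $f \equiv Y^d \bmod p$ with $\ord f_e=d$. Apply proposition \ref{jump}, and then apply proposition \ref{raise} twice, starting from the weight $w$ which it provides. We get an odd element, arbitrarily close to $f$, which has order $d+4$ at a positive weight. We now repeat these three steps indefinitely.

Conclusions (1) and (2) of proposition \ref{jump} persist under a small enough change of $f'$, since both can be read from the norms of $F$ and $F_1$ on the circles of $\scrA_w$. At each step, we take $\eps \leq 1/p$ small enough to preserve all such conclusions obtained so far, and we let these $\eps$ tend to $0$. The limit $f \in R$ is congruent to $Y^d$ modulo $p$, so lemma \ref{proj} applies to it. It satisfies (1) and (2) for a sequence of pairs $(w,r)$ in which both $w$ and $r/w$ tend to infinity.

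For such a pair, let $k=w+1$ and $k'=k+(p-1)p^r$, and let $\alpha \in [2w/5,9w/20]$ be the valuation of a zero of $F_1$ on $\scrA_w$. By lemma \ref{proj}, we have $d_f(k',\alpha) \neq 0$. Every $a$ of valuation $\alpha$ can be written as $\lambda+p^w/\lambda$ with $\lambda \in \scrA_w$, and $F$ has no zero there, so that $d_f(k,\alpha)=0$. Finally $k>2\alpha+2$, and both $\alpha$ and $r/\alpha$ tend to infinity.
\end{proof}

\end{document}
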